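\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\parindent = 0cm
\parskip = .3cm

\title[Monotone Finitary Codes]{Stochastically Ordered Bernoulli Shifts have\\ Monotone Finitary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball constructed a monotone finitary code from a Bernoulli shift onto any stochastically smaller two-letter Bernoulli shift of
smaller entropy.  We settle the existence of such codes for all finite alphabets.  If $p$ stochastically dominates $q$, there is a monotone
code with exponential tails when $H(p) > H(q)$, and a monotone finitary isomorphism when $H(p) = H(q)$.  For
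$H(p) > H(q)$ we also determine exactly which relations can replace the order.  The extreme case of the isomorphism theorem is obtained by
repeatedly pruning the symmetric chains of Greene and Kleitman.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A probability vector $p$ on a finite alphabet determines the {\it Bernoulli shift} $\Ber(p)$, a sequence of independent letters indexed by
$\Z$, each with law $p$.  Its entropy is $H(p) = -\sum_a p_a \log p_a$.  A {\it factor map} from one stationary sequence to another is a
measurable map $\phi$ that commutes with the shift and carries the first law to the second.  The {\it coding radius} $\rad_\phi(x)$ is the least $n$ such
that $\phi(\cdot)_0$ is almost surely constant on the sequences agreeing with $x$ on $[-n,n]$.  Call $\phi$ {\it finitary} if $\rad_\phi$
is almost surely finite, and say that it has {\it exponential tails} if $\PP(\rad_\phi > n)$ decays exponentially in $n$.  Both properties
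are preserved by composition, the second because
$$\PP(\rad_{\psi \circ \phi} > 2n) \le \PP(\rad_\psi > n) + (2n+1)\, \PP(\rad_\phi > n).$$
A {\it finitary isomorphism} is a finitary factor map with a finitary inverse.  Null sets are ignored throughout.

Now let $p$ and $q$ be probability vectors on $[d] = \{1, 2, \dots, d\}$, with zero entries allowed.  Write $p \succeq q$, and say that $p$
{\it stochastically dominates} $q$, if
$$p_1 + \dots + p_k \le q_1 + \dots + q_k \quad \text{for all} \ k \in [d].$$
A factor map is {\it monotone} if $\phi(x)_i \le x_i$ for all $i$.  A monotone factor map from $\Ber(p)$ to $\Ber(q)$ can exist only if
$p \succeq q$ and $H(p) \ge H(q)$.  Our subject is the converse, for finitary maps.

Without the order, the answers are classical.  Sinai \cite{Si} showed that $H(p) \ge H(q)$ gives a factor map and Ornstein \cite{O} that equality
gives an isomorphism.  Keane and Smorodinsky \cite{KS1, KS2} made both maps finitary, and Harvey, Holroyd, Peres and Romik \cite{HHPR}
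obtained exponential tails when $H(p) > H(q)$.

Ball \cite{Ba} took up the monotone problem.  She found a monotone finitary factor map when $p \succeq q$, $H(p) > H(q)$, and $q$
has just two letters.  Quas and Soo \cite{QS} removed the restriction on $q$, but by a Baire category argument that does not give a finitary
map.  For equal entropies, Soo \cite{So} proved by the same method that there is a monotone isomorphism when $d = 2$, and left larger
alphabets open.  To our knowledge, a general finitary result has been available only in Ball's case.  We show that the two necessary
conditions always suffice for a finitary map.  It can be given exponential tails when the entropy drops (Theorem \ref{T:factor}), and it can be
a finitary isomorphism when the entropy does not (Theorem \ref{T:iso}).

Finitariness is a real restriction here.  The factor theorem of \cite{QS} remains true when the order is replaced by any relation that supports a
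coupling.  Its finitary version does not, and Theorem \ref{T:relation} identifies the only obstruction.

Our starting point is the work of Duffus, McKibben-Sanders and Thayer \cite{DMT} on quotients of the Boolean lattice $B_n$.  They show that the
reflection $A \mapsto A^*$ of the Greene-Kleitman chains \cite{GK} commutes with rotation, and they prune the chains, deleting a set together
with its reflection.  The reflection exchanges the numbers of 0's and 1's and joins comparable words, as a monotone isomorphism from
$\Ber(p_0,p_1)$ to $\Ber(p_1,p_0)$ should.  Its analogue on $\Z$ for $p_1 > p_0$, a form of the box-ball rule \cite{TS}, lowers every
unpaired 1.  This is not finitary, since no finite window shows that a 1 is unpaired.  We repair it by pruning: most reflected pairs are removed
from each long chain and matched for good, and the rest are passed on to a longer block.  This handles the case in which there is no entropy to
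spare.  In the other cases we release a little entropy and recycle it, and the Greene-Kleitman pairing carries it to where it is needed.

\section{The Main Results}\label{s:main}

Two of the results concern monotone maps, for unequal and for equal entropies.  The third treats arbitrary relations.

\begin{theorem}\label{T:factor}
Let $p \succeq q$ and $H(p) > H(q)$.
\begin{enumerate}
\item[(a)] There is a monotone factor map from $\Ber(p)$ to $\Ber(q)$ with exponential tails.
\item[(b)] If $H(w) = H(p) - H(q)$, there is a finitary isomorphism from $\Ber(p)$ to $\Ber(q) \times \Ber(w)$ whose first coordinate is
monotone.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:iso}
Let $p \succeq q$ and $H(p) = H(q)$.  Then there is a monotone finitary isomorphism from $\Ber(p)$ to $\Ber(q)$.
\end{theorem}

Theorem \ref{T:iso} is deduced from Theorem \ref{T:factor}(b) and two lemmas.  Say that $r$ arises from $p$ by a {\it lowering exchange} if
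$r$ is $p$ with two entries $p_a > p_b$ interchanged, where $a > b$.  The first lemma is proved in Section \ref{S:exchange}.

\begin{lemma}\label{L:exchange}
If $r$ arises from $p$ by a lowering exchange, there is a monotone finitary isomorphism from $\Ber(p)$ to $\Ber(r)$.
\end{lemma}

\begin{lemma}\label{L:between}
Let $p \succeq q$, $p \ne q$ and $H(p) = H(q)$.  Then there is an $r$ with $p \succeq r \succeq q$ such that $H(r) < H(p)$, or $r$
arises from $p$ by a lowering exchange, or $q$ arises from $r$ by a lowering exchange.
\end{lemma}

\begin{proof}
Let $g_k = \sum_{i \le k} (q_i - p_i) \ge 0$, so that $g_0 = g_d = 0$.  There are $b < a$ with $q_b > 0$, $p_a > 0$ and
$g_b, \dots, g_{a-1} > 0$: any maximal run of positive $g_k$'s provides them.  Choose such a pair with $a - b$ least.  Then
$p_k = q_k = 0$ for $b < k < a$, so $g_b, \dots, g_{a-1}$ have a common value $g$, and
$$(p_a - p_b) + (q_b - q_a) = (g - g_a) + (g - g_{b-1}) \le 2g.$$
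If $p_a - p_b \le g$, obtain $r$ from $p$ by moving mass $\min(g, p_a)$ from $a$ to $b$.  Then $p \succeq r \succeq q$,
$r_b \ge p_a$ and $r_b > p_b$.  By strict concavity $H(r) \le H(p)$, with equality only if $r_b = p_a$, in which case the move is a lowering
exchange.  Otherwise $q_b - q_a \le g$, and the same argument applies to the vector $r$ obtained from $q$ by moving mass $\min(g, q_b)$ from
$b$ to $a$.
\end{proof}

{\it Proof of Theorem \ref{T:iso}}.  Suppose that $p \succeq r \succeq q$ and $H(r) < H(p)$, and choose $w$ with $H(w) = H(p) - H(r)$.
Theorem \ref{T:factor}(b) gives a finitary isomorphism $\Phi$ from $\Ber(p)$ to $\Ber(r) \times \Ber(w)$ whose first coordinate lies below the
input.  With the order on $[d]$ reversed, it gives a finitary isomorphism $\Psi$ from $\Ber(q)$ to the same product whose first coordinate lies
above the input.  Then $\Psi^{-1} \circ \Phi$ is monotone.

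If there is no such $r$ and $p \ne q$, Lemmas \ref{L:exchange} and \ref{L:between} allow us to replace $p$ or $q$ by a rearrangement of itself,
keeping $p \succeq q$ and strictly reducing the difference of the means.  There are finitely many rearrangements, so repetition leads to $p = q$ or
to the first situation. $\square$

For the third result, let $p$ and $q$ be strictly positive probability vectors on finite sets $\A$ and $\B$, and let $R \subseteq \A \times \B$
support a coupling of $p$ and $q$.  An {\it $R$-factor map} is a factor map from $\Ber(p)$ to $\Ber(q)$ with $(x_i, \phi(x)_i) \in R$ for all $i$.
Let $R^\circ$ be the union of the supports of all couplings supported on $R$.  By averaging, $R^\circ$ is the support of a single coupling $\rho$.
A letter $b \in \B$ is {\it private} to $a \in \A$ if $a$ is the only letter with $(a,b) \in R^\circ$.

\begin{theorem}\label{T:relation}
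With this notation, let $H(w) = H(p) - H(q) > 0$.  The following are equivalent.
\begin{enumerate}
\item[(i)] Some letter of $\A$ has no private letter.
\item[(ii)] There is a finitary $R$-factor map.
\item[(iii)] There is an $R$-factor map with exponential tails.
\item[(iv)] There is a finitary isomorphism from $\Ber(p)$ to $\Ber(q) \times \Ber(w)$ whose first coordinate is an $R$-factor map.
\end{enumerate}
\end{theorem}

For instance, no finitary rule erases some of a sequence of fair bits so as to leave independent letters $0$, $1$ and ``erased'' with probabilities
$\varepsilon, \varepsilon, 1 - 2\varepsilon$, for small $\varepsilon > 0$.  The proof of Theorem \ref{T:relation} occupies Sections
\ref{S:relation} and \ref{S:zigzag}.

{\it Proof of Theorem \ref{T:factor}}.  Let $\A$ and $\B$ be the supports of $p$ and $q$, and let $R = \{(a,b) \ | \ a \ge b\}$.  This supports a
coupling because $p \succeq q$.  Since $H(p) > H(q)$, $p$ is not the image of $q$ under a map of letters.  So there are $b$ and $a_0 < a_1$ with
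$(a_0,b), (a_1,b) \in R^\circ$.  Suppose that $c$ is private to $a_0$.  Then $c \le a_0 < a_1$, and moving a little mass of $\rho$ from $(a_0,c)$
and $(a_1,b)$ to $(a_0,b)$ and $(a_1,c)$ gives a coupling supported on $R$.  Thus $(a_1,c) \in R^\circ$, a contradiction.  Hence (i) holds, and (iii) and
(iv) are the two assertions. $\square$

Together with the necessary conditions, Theorems \ref{T:factor} and \ref{T:iso} give a complete answer.

\begin{corollary}\label{c:all}
There is a monotone finitary factor map from $\Ber(p)$ to $\Ber(q)$ if and only if $p \succeq q$ and $H(p) \ge H(q)$.  There is a monotone
finitary isomorphism if and only if $p \succeq q$ and $H(p) = H(q)$.
\end{corollary}

These conditions also suffice over any countable group with an element of infinite order, since the map can be applied separately on each
coset of an infinite cyclic subgroup.  (This device is Stepin's; see \cite{Se}.)

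\section{The Proof of Lemma \ref{L:exchange}}\label{S:exchange}

If $p_b = 0$, replace every $a$ by $b$.  Otherwise, leave the other letters in place and work along the subsequence of $a$'s and $b$'s.  So we
may assume that the alphabet is $\{0,1\}$ and that $\theta = p_1/p_0 \in (1, \infty)$.  Let $X$ have law $\Ber(p_0,p_1)$ and let $Y$ have law
$\Ber(p_1,p_0)$.  Binary words are ordered coordinatewise, and $|x|$ is the number of 1's in $x$.

Recall the pairing of Greene and Kleitman \cite{GK}.  Read a finite binary word from left to right, and pair each 1 with the nearest unpaired 0 on its
left, if there is one.  The unpaired letters then read $1^i 0^j$.  The words of length $n$ with given pairs form a {\it symmetric chain} of $B_n$, that is, a
saturated chain whose least and greatest ranks sum to $n$.  For $A \subseteq [n]$ with $|A| \le n/2$, let $A^*$ be the member of its
chain of size $n - |A|$.  Then $A \mapsto [n] - A^*$ permutes the sets of each size $k \le n/2$, and sends each set to one disjoint from it.  We also use
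the fact that a power $C^n$ of a chain is partitioned into symmetric chains \cite{BTK}.  As observed in \cite{DMT}, Greene-Kleitman chains provide
such a partition.

A {\it table} on a finite nonempty set $J \subset \Z$ is a nonempty set $U$ of {\it rows} $\omega = (x_\omega, y_\omega)$.  Here $x_\omega$ and
$y_\omega$ are binary words on $J$ with $|x_\omega| + |y_\omega| = |J|$, and distinct rows differ in both entries.  The {\it weight} of a row is
$\theta^{|x_\omega|} = \theta^{|J| - |y_\omega|}$, so it can be read from either entry.  The weight of a set of rows is the sum of their weights.  We use three kinds of
table.

\begin{description}
\item[(3.1)] A {\it settled} table has a single row $(x,y)$, and $x \ge y$.\\
\item[(3.2)] A {\it chain} table has rows $(c_j, c_{s-j})$, $0 \le j \le s$, where $s \ge 1$ and $c_0 < \dots < c_s$ is a symmetric chain of
words on $J$.\\
\item[(3.3)] A {\it pruned} table has at least two rows, with a distinguished row $o$ such that $x_o \ge y_\omega$ and $x_\omega \ge y_o$ for all rows
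$\omega$.  The rows other than $o$ weigh in total at most $1/16$ as much as $o$.
\end{description}

The kind, and the row $o$, are recorded as part of the table.  A {\it type} is such a table up to translation; there are countably many types.  The
{\it product} of tables on disjoint sets is formed by concatenating one row from each, in all ways.  A family of tables on $J$ {\it refines} a table $U$ on $J$
if their first entries partition the first entries of $U$, and their second entries partition the second entries of $U$.  The entries need not be
matched as they were in $U$.

\begin{lemma}\label{L:prune}
Let $\gamma = \theta^{-1}(1 - \theta^{-1})/2$.  For each chain or pruned table $U$ there is an integer $n(U) \ge 1$ with this property.  Any product of
$n \ge n(U)$ disjoint translates of $U$ is refined by tables of the three kinds, in such a way that the settled tables carry at least a fraction $\gamma$ of the weight.
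\end{lemma}

We first use the lemma to construct the isomorphism.  A {\it layout} is a partition of $\Z$ into finite parts, each carrying a table of one of the three kinds.

{\bf Claim:}  There are shift-commuting rules that assign layouts $Z_0, Z_1, \dots$ to $X$, and layouts $Z_0', Z_1', \dots$ to $Y$, such that
for every $k$:

\begin{description}
\item[(3.4)] $(Z_0, \dots, Z_k)$ and $(Z_0', \dots, Z_k')$ have the same law;\\
\item[(3.5)] given $Z_0, \dots, Z_k$, the restrictions of $X$ to the parts of $Z_k$ are independent, and each is a first entry of its table, chosen in
proportion to weight; the same holds for $Y$, given $Z_0', \dots, Z_k'$, with second entries;\\
\item[(3.6)] the part of $Z_k$ containing 0, and its table, are almost surely determined by a finite window of $X$; likewise for $Z_k'$ and $Y$; and,\\
\item[(3.7)] settled tables are kept in all later layouts, and the table of $Z_k$ at 0 is unsettled with probability at most $(1 - \gamma)^k$.
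\end{description}

For $k = 0$, use the occurrences of $01$ as markers, as in \cite{So}.  Each occurrence is a part, with the settled table $\{(01,01)\}$.  Each nonempty stretch
between consecutive occurrences is also a part.  If it has $s$ sites, its possible contents are exactly the words $1^j 0^{s-j}$, whatever the contents of the
other parts.  Give it the table of this symmetric chain.  The probability that $01$ occurs at each of $n$ given disjoint places is $(p_0 p_1)^n$ for both
$X$ and $Y$, so {\bf (3.4)} follows by inclusion-exclusion.  The other conditions are immediate.

Suppose that $Z_0, \dots, Z_k$ are defined, and consider an unsettled type $U$ that occurs in $Z_k$ with positive probability.  Locate each table at the least site of its part.
By ergodicity, the locations of type $U$ have a constant density $\delta > 0$.  Call $i$ a {\it stop} if $01$ does not occur in $[i, i+g]$.  Stops can be read from
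$Z_0$, and their density is positive and tends to 0 as $g \to \infty$.  Fix $g$ so that it is less than $\delta / n(U)$.  Then some of the gaps $(i, i']$ between
consecutive stops contain at least $n(U)$ locations of type $U$, and by ergodicity such gaps occur arbitrarily far in both directions.  Cut $\Z$ at the right end of each
of them.  This divides the tables of type $U$ into finite groups, each with at least $n(U)$ members.

Do this for every such $U$.  For each possible group, up to translation, fix a refinement of its product as in Lemma \ref{L:prune}.  To obtain $Z_{k+1}$, merge the
parts of each group into one part $J$, and give $J$ the member of the refinement that has $X|_J$ as a first entry.  Obtain $Z_{k+1}'$ by the same rules, using
$Y|_J$ and second entries.

By {\bf (3.5)}, given the earlier layouts, the new tables are chosen independently and in proportion to their weights.  This is so for both $X$ and $Y$, and
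{\bf (3.4)}, {\bf (3.5)} and {\bf (3.7)} follow for $k+1$.  The group containing 0 is found by inspecting finitely many parts of $Z_0$ and $Z_k$, which gives
{\bf (3.6)}.  The {\bf Claim} is proved.

By {\bf (3.7)}, every site is eventually in a settled table.  For a sequence $z$ of layouts with this property, let $f_1(z) \ge f_2(z)$ be the binary sequences read
from the first and from the second entries of the settled tables.  Write $Z(X)$ and $Z'(Y)$ for the two sequences of layouts.  They have the same law, and
$X = f_1(Z(X))$ and $Y = f_2(Z'(Y))$.  So $Z$ and $Z'$ are isomorphisms onto one and the same system, with inverses $f_1$ and $f_2$.  Hence $f_2 \circ Z$ is a monotone
isomorphism with inverse $f_1 \circ Z'$.  Both maps are finitary, by {\bf (3.6)} and {\bf (3.7)}.  It remains to do the pruning.

{\it Proof of Lemma \ref{L:prune}}.

{\bf Case 1:} $U$ is the table of a chain $C$ with $s + 1$ elements.

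The first entries of the product form a copy of $C^n$, and the second entries form the same set.  Partition it into symmetric chains.  These are also symmetric among all words on the
union of the $n$ parts, because $C$ is symmetric.  Choose $t_0 \ge 2$ such that $t \theta^{-t/2} \le 1/16$ for all $t \ge t_0$.

For each chain $c_0 < \dots < c_t$ of the partition, form the rows $(c_j, c_{t-j})$.  If $t = 0$ they make a settled table, and if $0 < t < t_0$ they make a chain table.  If
$t \ge t_0$, remove the rows with $t/2 \le j \le t-1$ and make each a settled table.  What remains is the row $o = (c_t, c_0)$ and the rows with $j < t/2$.  This is a pruned
table, since
$$\sum_{j < t/2} \theta^{j-t} \le t \theta^{-t/2} \le 1/16.$$
The settled row with $j = t-1$ alone carries at least a fraction $2\gamma$ of the weight of its chain.

An element of $C$ chosen in proportion to weight has expected rank greater than $s/2$, as $\theta > 1$.  By the law of large numbers, for all large $n$ at least half
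the weight of $C^n$ lies in ranks at least $(ns + t_0)/2$.  Elements of these ranks belong to chains with $t \ge t_0$, so the settled tables carry at least a fraction
$\gamma$.

{\bf Case 2:} $U$ is a pruned table.

Let $\beta \in (0, 1/16]$ be the weight of $U - \{o\}$ divided by that of $o$.  Regard a row of the product as a tuple $\omega = (\omega_1, \dots, \omega_n)$ of rows
of $U$, and let $A(\omega) = \{ i \ | \ \omega_i \ne o \}$.

If $1 \le |A(\omega)| \le n/2$, obtain $\omega'$ by moving the entries other than $o$, in order, to the positions $[n] - A(\omega)^*$, with $o$ in all other positions.  The map
$\omega \mapsto \omega'$ permutes these tuples and preserves weight.  For each $i$, at least one of $\omega_i$ and $\omega_i'$ is $o$.  So $x_\omega \ge y_{\omega'}$ by
{\bf (3.3)}, and $\{(x_\omega, y_{\omega'})\}$ is a settled table.

The remaining rows are $(o, \dots, o)$ and those with $|A(\omega)| > n/2$.  For $n \ge 4$ they form a pruned table, because
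$$\sum_{k > n/2} \binom{n}{k} \beta^k \le 2^n 4^{-n} \le 1/16.$$
Its share of the weight is at most $2(1+\beta)^{-n}$, which is less than $1 - \gamma$ for large $n$. $\square$

\section{The Proof of Theorem \ref{T:relation}}\label{S:relation}

Each of (iii) and (iv) implies (ii).  To see that (ii) implies (i), let $\phi$ be a finitary $R$-factor map and suppose that every $a \in \A$ has a private letter $c(a)$.
The law of $(x_i, \phi(x)_i)$ is a coupling supported on $R$, and hence on $R^\circ$.  So $\phi(x)_i = c(a)$ forces $x_i = a$.  Let $u$ be a word on $[-n,n]$ that determines
$\phi(x)_0$.  The event that $\phi(x)_i = c(u_i)$ for all $|i| \le n$ has positive probability, and it forces $x$ to agree with $u$.  The letter determined by $u$ is therefore
$c(u_0)$.  Thus $\phi(x)_0 = c(x_0)$ almost surely.  As $c$ is injective, $H(q) = H(p)$, a contradiction.

The proof that (i) implies (iii) and (iv) passes from $\Ber(p)$ to $\Ber(q)$ in finitely many steps, each of which adds or forgets conditionally independent labels.  By a
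{\it process} we mean a finite-alphabet finitary factor of a Bernoulli shift.  A process $S$ is ergodic, and $h(S)$ denotes its entropy per site.  Let $W(e)$ denote a Bernoulli
shift of entropy $e \ge 0$.  Products are independent.

Let $S$ and $T$ be jointly defined processes.  Say that $T$ {\it extends} $S$ if there are a finite-alphabet factor $\tau$ of $S$ with exponential tails, finite probability
vectors $\lambda_t$, and labels $L = (L_i)_{i \in \Z}$ such that:

\begin{description}
\item[(4.1)] given $S$, the $L_i$ are independent and $L_i$ has law $\lambda_{\tau_i}$; and,\\
\item[(4.2)] each of $T$ and $(S,L)$ is obtained from the other by a factor map with exponential tails.
\end{description}

A label may be trivial.  It may also be a word of bounded length, recorded at the first site of a block.  The next lemma is proved in Section \ref{S:zigzag}.

\begin{lemma}\label{L:zigzag}
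Let $S^0, S^1, \dots, S^k$ be jointly defined processes such that, of any two consecutive ones, one extends the other, and $h(S^j) < h(S^0)$ for $j \ge 1$.  Let $v^j$ be a
factor map from $S^j$ to sequences over a finite poset, with $v^0(S^0) \ge v^1(S^1) \ge \dots \ge v^k(S^k)$ coordinatewise.  Then there are
\begin{enumerate}
\item[(a)] a factor map $\phi$ from $S^0$ to $S^k$ with exponential tails, and
\item[(b)] a finitary isomorphism $(\phi, \phi')$ from $S^0$ to $S^k \times W(h(S^0) - h(S^k))$,
\end{enumerate}
in each case with $v^k(\phi(x)) \le v^0(x)$ almost surely.
\end{lemma}

Call $v^j(S^j)$ the {\it value} of $S^j$.  Assume (i), and regard $\A$ and $\B$ as disjoint.  Let $0 \in \A$ be a letter with no private letter.  Choose $b$ with
$(0,b) \in R^\circ$, and then a second letter $1 \in \A$ with $(1,b) \in R^\circ$.  Order $\A \cup \{*\} \cup \B$ by putting $a > c$ for $(a,c) \in R^\circ$,
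$0 > * > b$ and $1 > * > b$.  By Lemma \ref{L:zigzag}, the following is all that is needed.

{\bf Claim:}  There is a sequence as in Lemma \ref{L:zigzag} from a process $X$ with law $\Ber(p)$ to a process $Y$ with law $\Ber(q)$, in which $X$ and $Y$ are their own values.

We begin with a joint law for $X$ and $Y$ under which certain letters of $X$ have no influence on $Y$.  (Drawing randomness from special blocks in this way is in the spirit of
\cite{Ba} and \cite{HLS}.)  Let $K(a,c) = \rho(a,c)/p_a$, and let $\kappa = \max_c \rho(0,c)/q_c$.  By the choice of the letter 0, $\kappa < 1$.  Fix $m \ge 1$ with
$\kappa^m < \min(K(0,b), K(1,b))$.  For $y \in \B^m$ let
$$\pi(y) = \prod_{i=1}^m \rho(0,y_i)/q_{y_i} \le \kappa^m.$$
Define a random map $K'$ from words $au \in \A \times \A^m$ to words $cy \in \B \times \B^m$.  First obtain $y$ by applying $K$ independently to the letters of $u$.  Then choose
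$c$ with law
$$\begin{cases}
K(a, \cdot) & \text{if } a \notin \{0,1\},\\
\mathbf{1}_b & \text{if } a \in \{0,1\} \text{ and } u = 0^m,\\
\bigl(K(a, \cdot) - \pi(y) \mathbf{1}_b\bigr)/(1 - \pi(y)) & \text{if } a \in \{0,1\} \text{ and } u \ne 0^m,
\end{cases}$$
where $\mathbf{1}_b$ is the point mass at $b$.  Corresponding input and output letters are always related by $R^\circ$.  If $au$ has the product law $p^{m+1}$, then
$\PP(u = 0^m \ | \ a, y) = \pi(y)$, so $c$ has law $K(a, \cdot)$ given $a$ and $y$.  Since $a$ and $y$ are independent, $cy$ then has the product law $q^{m+1}$.

Let $X$ have law $\Ber(p)$.  A {\it frame} is an occurrence in $X$ of a word $0^{m+2} \, 1 \, z \, 1$ with $z \in \A^{m+1}$.  It has length $\ell = 2m+5$, and the sites of $z$ form
its {\it window}.  Any $m+2$ consecutive sites that start at a site of a frame other than its first include a 1, so distinct frames are disjoint.  It follows that changing the contents of
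windows neither destroys nor creates a frame.  Hence, given the $\sigma$-field $\F$ generated by the positions of the frames and the letters outside the windows, the contents of the
windows are independent with law $p^{m+1}$.

Obtain $Y$ from $X$ by applying $K'$ in each window and $K$ at each other site, all independently.  This can be done with an auxiliary Bernoulli shift and a rule of bounded radius.
A {\it hole} is the first site of a window whose content is $0\,0^m$ or $1\,0^m$.  Let $X'$ be $X$ with $*$ written in every hole.  Then $X \ge X' \ge Y$, and we have these properties.

\begin{description}
\item[(4.3)] Given $X'$, the letters of $X$ in the holes are independent, each with law $p$ conditioned on $\{0,1\}$.  Thus $X$ extends $X'$, and $\eta = H(p) - h(X') > 0$.\\
\item[(4.4)] $X_i'$ is determined by $X$ on $[i - \ell, i + \ell]$, and $X'$ is unchanged if letters in holes are replaced by 0.\\
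\item[(4.5)] $Y$ has law $\Ber(q)$.\\
\item[(4.6)] Let $I, D \subseteq \Z$.  Cut $\Z$ between $t$ and $t+1$ for some set of sites $t$, each such that $[t - \ell, t + \ell]$ misses $I$ or misses $D$.  Then the restrictions of
$(X|_I, Y|_D)$ to the pieces are independent.
\end{description}

The first two follow from the remarks on frames.  For the others, observe that the law of $(X|_I, Y|_D)$ is unchanged if $K$ is used letter by letter, instead of $K'$, in every window that
misses $I$ or misses $D$.  Indeed, given $\F$, the windows are independent of each other and of the remaining sites.  A window missing $D$ contributes only letters of $X$.  A window missing
$I$ contributes only letters of its output, which has law $q^{m+1}$ under either rule.  Taking $I = \emptyset$ and $D = \Z$ gives {\bf (4.5)}.  In {\bf (4.6)}, no frame whose window meets both $I$
and $D$ crosses a cut.  So after the change, the output on each piece is produced independently from the letters of $X$ in that piece, and {\bf (4.6)} follows.

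Next we fix the order in which sites pass from $X$ to $Y$.  Let $\Delta = H(p) - H(q)$ and $C = 1 + (2\ell + 1) H(p)$.  Choose an integer $j_0 > 2C/\Delta$, and then an integer
$N > j_0 + 20\ell$ so large that
\begin{equation}\label{E:N}
\bigl(1 + (j_0 + 2\ell) \log(|\A| |\B|)\bigr)/N < \eta.
\end{equation}
Take a nontrivial binary Bernoulli shift of entropy at most $1/N$, independent of $(X,Y)$.  The occurrences of $0^{N^2} 1$ in it are more than $N^2$ apart.  So the gaps between their first sites can be divided,
by a fixed rule, into intervals of lengths $N$ and $N+1$.  The {\it offset} of a site is its distance from the first site of its interval.  Let $V$ be this Bernoulli shift together with the offsets.
The offsets are a factor with exponential tails, and $h(V) \le 1/N$.

For $j_0 \le j \le N+1$, let $D_j$ be the set of sites with offset less than $j$, and let $I_j$ be the set of sites within distance $\ell$ of $\Z - D_j$.  Thus $D_{N+1} = \Z$ and
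$I_{N+1} = \emptyset$.  Write $D = D_{j_0}$ and $I = I_{j_0}$, and let $E$ be the set of sites within distance $\ell$ of $D$.  Regard restrictions as sequences padded with blanks, and define
\begin{align*}
Q_1 &= (V, X', X|_E), & S_j &= (V, X|_{I_j}, Y|_{D_j}),\\
Q_2 &= (V, X', X|_E, Y|_D), & T_j &= (V, X|_{I_j}, Y|_{D_{j+1}}) \quad (j \le N),\\
Q_3 &= (V, X'|_{\Z - E}, X|_{E \cap I}, Y|_D).
\end{align*}
The sequence for the {\bf Claim} is
\begin{equation}\label{E:sequence}
X, \ X', \ (V,X'), \ Q_1, \ Q_2, \ Q_3, \ S_{j_0}, \ T_{j_0}, \ S_{j_0+1}, \ \dots, \ T_N, \ S_{N+1}, \ Y,
\end{equation}
where $S_{N+1} = (V,Y)$.  There are three things to check.

{\bf Values.}  Let $u_j$ be the sequence equal to $Y$ on $D_j$ and to $X'$ elsewhere.  Give $X'$, $(V,X')$ and $Q_1$ the value $X'$.  Give $Q_2$, $Q_3$ and $S_{j_0}$ the value $u_{j_0}$, and
give $T_j$ and $S_{j+1}$ the value $u_{j+1}$.  By {\bf (4.4)}, each value is a factor of its process; for $Q_3$, first replace each $*$ by 0.  The values do not increase along
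(\ref{E:sequence}), since $X \ge X' \ge Y$ and $u_{N+1} = Y$.

{\bf Entropies.}  Both $D$ and $E$ have density at most $(j_0 + 2\ell)/N$.  By subadditivity and (\ref{E:N}), $h(Q_2) < h(X') + \eta = H(p)$.

Let $j_0 \le j \le N$, and let $\delta_j \ge j/(2N)$ be the density of $D_j$.  The density of $I_j$ is at most $1 - \delta_j + 2\ell/N$, and that of $D_{j+1}$ is at most $\delta_j + 1/N$.  These sets are
determined by $V$, and each of $X$ and $Y$ is a Bernoulli shift independent of $V$.  Hence
\begin{align*}
h(T_j) &\le 1/N + (1 - \delta_j + 2\ell/N) H(p) + (\delta_j + 1/N) H(q)\\
       &\le H(p) + C/N - j\Delta/(2N) \ < \ H(p).
\end{align*}
Every term of (\ref{E:sequence}) after the first is a factor of $Q_2$ or of some $T_j$, so has entropy less than $H(p)$.

{\bf Extensions.}  By {\bf (4.3)}, $X$ extends $X'$ and $Q_1$ extends $(V,X')$.  By the construction of $V$, $(V,X')$ extends $X'$ and $(V,Y)$ extends $Y$.

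The set $D$ is a union of intervals $G$ with $j_0$ sites each.  Their $\ell$-neighborhoods $G^+$ are disjoint and have union $E$.  Every frame whose window meets $G$ lies in $G^+$.  Consequently:

\begin{description}
\item[(4.7)] Given $V$, the pairs $(X|_{G^+}, Y|_G)$ are identically distributed, and are independent of each other and of $X|_{\Z - E}$.
\end{description}

This gives the next three extensions.

First, given $(V,X)$, the words $Y|_G$ are independent, with laws determined by the words $X|_{G^+}$.  Now $Q_1$ is a function of $(V,X)$ that contains these words, so the same is true given $Q_1$.
Thus $Q_2$ extends $Q_1$, and $Y|_D$ is conditionally independent of $X$ given $Q_1$.

Second, given $S_{j_0} = (V, X|_{\Z - E}, X|_{E \cap I}, Y|_D)$, the words $X|_{G - I}$ are independent, with laws determined by the pairs $(X|_{G^+ \cap I}, Y|_G)$.  By {\bf (4.4)}, $Q_3$ is a function of
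$S_{j_0}$, and it contains these pairs.  So the same is true given $Q_3$.  Adding the words $X|_{G - I}$ to $Q_3$ supplies all of $X|_E$, and then $X'$ is recovered with bounded radius by {\bf (4.4)}.
Thus $Q_2$ extends $Q_3$.

Third, $S_{j_0}$ is obtained from $Q_3$ by filling the holes outside $E$.  Given $Q_1$, the letters in these holes are independent, with the law in {\bf (4.3)}.  By the conditional independence just noted, this remains
true given $Q_2$.  It is then true given $Q_3$, which is a function of $Q_2$ that shows where these holes are.  Thus $S_{j_0}$ extends $Q_3$.

Finally, let $j_0 \le j \le N$.  Since $N > 20\ell$, there is an integer $s$ with $3\ell < s < N - 3\ell$ and $|s - j| > 3\ell$.  Cut $\Z$ after each site $t$ of offset $s$.  If $s < j$ then
$[t - \ell, t + \ell]$ misses $I_j$, and if $s > j$ it misses $D_{j+1}$.  By {\bf (4.6)}, given $V$, the restrictions of $T_j$ to the pieces are independent.  A piece has at most $N+1$ sites, and by stationarity
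its law depends only on the pattern of $I_j$ and $D_{j+1}$ within it.

Each of $S_j$ and $S_{j+1}$ is obtained from $T_j$ by deleting letters at places determined by $V$.  Given either one, the words deleted from different pieces are therefore independent, and the law of
each is determined by these patterns and the letters remaining in its piece.  So $T_j$ extends both $S_j$ and $S_{j+1}$.  The {\bf Claim} is established, and with it Theorem \ref{T:relation}. $\square$

\section{The Proof of Lemma \ref{L:zigzag}}\label{S:zigzag}

We rely on two published results about Bernoulli shifts on finite alphabets.  Neither involves an order.

\begin{description}
\item[(5.1)] If $H(\lambda) = H(\lambda')$, there is a finitary isomorphism from $\Ber(\lambda)$ to $\Ber(\lambda')$ \cite{KS2}.\\
\item[(5.2)] If $H(\lambda) > H(\lambda')$, there is a factor map from $\Ber(\lambda)$ to $\Ber(\lambda')$ with exponential tails \cite{HHPR}.
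\end{description}

Fix a process $S$.  A {\it marked set} is a set $M \subseteq \Z$ of positive density whose indicator is a factor of $S$ with exponential tails.  The following estimate is standard.

\begin{description}
\item[(5.3)] If $M$ has density $\delta$ and $\varepsilon > 0$, then the probability that $|M \cap [1,n]|$ differs from $\delta n$ by more than $\varepsilon n$ decays exponentially in $n$.
\end{description}

Indeed, the indicator of $0 \in M$ is a finitary function of a Bernoulli shift.  So it lies between two functions of finitely many coordinates whose means are within $\varepsilon/2$ of $\delta$.  Split the sums of
their translates into finitely many sums of independent terms, and apply Hoeffding's inequality.

Let $[M,e]$ denote $S$ together with a {\it layer} of labels on the sites of $M$ that, given $S$, are independent with a fixed finite law of entropy $e$.  We can list $M$ in increasing order and apply {\bf (5.1)} or
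{\bf (5.2)} to its labels.  The result does not depend on where the list is centered, since these maps commute with the shift.  The first recoding is a finitary isomorphism.  The second has exponential tails: apart from
an event of exponentially small probability, $S$ on $[-2n,2n]$ determines $M \cap [-n,n]$, this set has at least $\delta n/2$ sites on each side of 0, and the code reads no further along the list than that.

To move entropy from one marked set to another, we use the Greene-Kleitman pairing in a doubly infinite word.  Two letters are paired if they are paired in the finite word that runs from one to the other.
Carrying symbols along such a pairing is the idea of Meshalkin's isomorphism \cite{M}.

\begin{lemma}\label{L:transport}
Let $M$ and $M'$ be marked sets with densities $\delta$ and $\delta'$.
\begin{enumerate}
\item[(a)] If $\delta e > \delta' e'$, there is a factor map from $[M,e]$ to $[M',e']$ with exponential tails that leaves $S$ unchanged.
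\item[(b)] If $\delta e = \delta' e'$, there is a finitary isomorphism from $[M,e]$ to $[M',e']$ that leaves $S$ unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $e' > 0$.

(a)  Choose positive integers $k$ and $n$ with $\delta'/\delta < k/n < e/e'$, and a law for {\it tokens} with entropy strictly between $e'/n$ and $e/k$.  Use {\bf (5.2)} to recode the layer so that each
site of $M$ holds $k$ independent tokens.  At each site of $\Z$ write $k$ 0's if it is in $M$, followed by $n$ 1's if it is in $M'$, and pair the letters of the resulting word.  Each 0 stands for a token.

If the sites of $[-t,0]$ carry at least as many 0's as 1's, then each 1 at site 0 has its partner there.  Since $k\delta > n\delta'$, {\bf (5.3)} shows that this fails with probability exponentially small in
$t$.  Move each paired token to its partner and discard the rest.  The pairing depends only on $S$, so given $S$, each site of $M'$ now holds $n$ tokens and all of these are independent.  Recode by {\bf (5.2)} once more.

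(b)  Some positive multiples of $\delta'/\delta$ are arbitrarily close to integers.  So there are $n \ge 1$ and a random variable $\xi$, taking at most two nonnegative integer values, with mean $n\delta'/\delta$ and
entropy $H(\xi) < e/2$.  Let tokens have entropy $e'/(2n)$.  Consider a label made of $\xi$, then $\xi$ independent tokens, then an independent symbol of entropy $e/2 - H(\xi)$.  Its entropy is
$$H(\xi) + \frac{n\delta'}{\delta} \cdot \frac{e'}{2n} + \frac{e}{2} - H(\xi) = e.$$
By {\bf (5.1)}, we may assume that the labels on $M$ have this form.  At each site $i$ write $\xi_i$ 0's if $i \in M$, followed by $n$ 1's if $i \in M'$, and pair as before.

The expected numbers of 0's and of 1's at a site are both $n\delta'$.  By stationarity, the expected numbers of paired 0's and of paired 1's at a site are equal.  So the same is true of unpaired 0's and unpaired 1's.
If this last expectation were positive, ergodicity would give an unpaired 0 to the left of an unpaired 1, which the pairing rule forbids.  Hence every letter is paired.

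Move each token to its partner, leaving $\xi_i$ and the extra symbol in place.  The pairing depends only on $S$ and the $\xi_i$'s, and each partner is found in a finite window.  So this move and its inverse are finitary.
The result is $S$ with two conditionally independent layers, one of entropy $e/2$ on $M$ and one of entropy $e'/2$ on $M'$.  Interchanging the roles of $M$ and $M'$ brings $[M',e']$ to the same form, and
{\bf (5.1)}, applied to each layer, identifies the two results.
\end{proof}

Now let $T$ extend $S$.  The labels in {\bf (4.1)} form finitely many conditionally independent layers, one on each marked set $\{ i \ | \ \tau_i = t \}$.  Apply Lemma \ref{L:transport}(b) to each layer, with $M' = \Z$.
This gives a finitary isomorphism from $T$ to $S \times W(e)$ that leaves $S$ unchanged, where
$$e = \sum_t \PP(\tau_0 = t) H(\lambda_t) = h(T) - h(S).$$
By {\bf (5.1)}, for each $u \ge 0$ there is then such an isomorphism from $T \times W(u)$ to $S \times W(u+e)$.

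In the same way, Lemma \ref{L:transport}(a) moves each layer to $\Z$, or produces it from a layer on $\Z$, with arbitrarily small loss of entropy.  Together with {\bf (5.2)}, it gives factor maps with exponential tails
\begin{align*}
T \times W(u) &\to S \times W(u') \quad \text{if } u' < u + e,\\
S \times W(u') &\to T \times W(u) \quad \text{if } u' > u + e,
\end{align*}
again leaving $S$ unchanged.

To finish, let $e_j = h(S^0) - h(S^j) - j\varepsilon$.  For part (b) of Lemma \ref{L:zigzag} take $\varepsilon = 0$.  For part (a) take $\varepsilon > 0$ so small that every $e_j \ge 0$.  We have just found maps
$$S^j \times W(e_j) \to S^{j+1} \times W(e_{j+1}), \qquad 0 \le j < k,$$
which are finitary isomorphisms for (b) and have exponential tails for (a).  Of $S^j$ and $S^{j+1}$, the one that is extended is a function of the other, and it is left unchanged.  So the first coordinates of the
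input and output have the original joint law of $(S^j, S^{j+1})$.  In particular, the value of the output is at most that of the input.  Since $e_0 = 0$, the composition of these maps is defined on $S^0$ itself.  It proves (b), and after
the last coordinate is discarded, it proves (a). $\square$

\end{document}
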